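\documentclass[12pt]{amsart}

\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=false]{hyperref}

\title{Fixed points of coprime operators in commutator subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{abstract}
Suppose that an elementary abelian group $A$ of order $q^r$, $r\geq2$, acts on a finite $q'$-group $G$. Acciarri and Shumyatsky bounded the exponents of $\gamma_{r-1}(G)$ and of $G^{(d)}$, where $2^d\leq r-1$, in terms of $q$, $r$ and the exponents of the corresponding subgroups of the centralizers $C_G(a)$, $1\neq a\in A$. We give a short proof, based on a product formula for the fixed points in a commutator subgroup. One argument covers both cases, and indeed every multilinear commutator word of weight less than $r$.
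\end{abstract}

\maketitle

\section{Introduction}

When a finite group $A$ acts on a finite group $G$ of coprime order, much about $G$ can be read off from the fixed points. The classical example is that of a fixed-point-free automorphism of prime order, which forces $G$ to be nilpotent (Thompson \cite{T}). For noncyclic $A$ one usually imposes conditions on all the centralizers $C_G(a)$ with $a$ in $A^\#=A\setminus\{1\}$. The basic result of this kind about the exponent is due to Khukhro and Shumyatsky \cite{KS}.

\begin{theorem}\label{KS}
If an elementary abelian group $A$ of order $q^2$ acts on a finite $q'$-group $G$ and all the $C_G(a)$, $a\in A^\#$, have exponent dividing $m$, then the exponent of $G$ is bounded in terms of $m$ and $q$.
\end{theorem}

Guralnick and Shumyatsky \cite{GS} found an analogue for derived groups, with $|A|=q^3$. For $|A|=q^r$, Acciarri and Shumyatsky \cite[Theorems 6.1 and 7.4]{AS} then proved the conjectured extension to the term $\gamma_{r-1}(G)$ of the lower central series and to the terms $G^{(d)}$, $2^d\leq r-1$, of the derived series. Our aim is to give a simpler proof of their theorem.

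Both series can be handled together by means of \emph{multilinear commutator words}. A single variable is such a word $w$, of weight $1$, with verbal subgroup $w(G)=G$. If $u$ and $v$ are such words in disjoint sets of variables, of weights $i$ and $j$, then $w=[u,v]$ is one of weight $i+j$, and $w(G)=[u(G),v(G)]$. In this way $\gamma_n(G)$ arises from a word of weight $n$, and $G^{(d)}$ from a word of weight $2^d$.

\begin{theorem}\label{main}
Suppose that an elementary abelian group $A$ of order $q^r$, $r\geq2$, acts on a finite $q'$-group $G$, and let $w$ be a multilinear commutator word of weight at most $r-1$. If all the subgroups $w(C_G(a))$, $a\in A^\#$, have exponent dividing $m$, then the exponent of $w(G)$ is bounded in terms of $m$, $q$ and $r$. In particular, this applies to $w(G)=\gamma_{r-1}(G)$, and to $w(G)=G^{(d)}$ whenever $2^d\leq r-1$.
\end{theorem}

The proof in \cite{AS} defines a recursive family of ``special'' subgroups for each of the two series and factorizes the Sylow subgroups of $w(G)$, and their derived series, in terms of that family. It then adapts the Lie-theoretic proof of Theorem \ref{KS}, following the special subgroups through the Lie algebra.

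Here we compute the fixed points in $w(G)$ instead. For a maximal subgroup $B$ of $A$ it turns out that
\begin{equation}\label{key}
w(G)\cap C_G(B)=\prod_{b\in B^\#}\bigl(w(C_G(b))\cap C_G(B)\bigr).
\end{equation}
The factors on the right are \emph{normal} in $C_G(B)$, so the left side has bounded exponent. From then on the word $w$ plays no role, and Theorem \ref{KS} finishes the proof. Special subgroups and the Sylow factorizations are not needed.

After the standard facts of Section 2, we prove the formula behind \eqref{key} in Section 3. As in \cite{AS}, one consequence of the classification of finite simple groups is used there. Section 4 puts Theorem \ref{KS} into the form we need. To display the whole cost of the argument, we also prove that form directly from the general theorems of Zelmanov and of Bahturin and Zaicev, on which \cite{KS} and \cite{AS} rely as well. Unlike those papers, we need neither powerful $p$-groups nor Lazard's criterion for analyticity. Theorem \ref{main} is deduced in Section 5.

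In what follows $q$ is a prime, and actions are by automorphisms but need not be faithful. A quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound in terms of $a,b,\dots$ alone.

\section{Preliminary Results}

\begin{lemma}\label{coprime}
Let an elementary abelian $q$-group $A$ act on a finite $q'$-group $G$.
\begin{enumerate}
\item An $A$-equivariant homomorphism of $G$ onto a group $H$ maps $C_G(A)$ onto $C_H(A)$.
\item For each prime $p$, some Sylow $p$-subgroup of $G$ is $A$-invariant.
\item If $A\neq1$, the subgroups $C_G(E)$ with $|A:E|=q$ generate $G$.
\item If $G$ is the product of $A$-invariant normal subgroups $N_1,\dots,N_t$, then $C_G(A)=C_{N_1}(A)\cdots C_{N_t}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1)--(3) see \cite[5.3.16, 6.2.2, 6.2.4]{Go}. Part (4) reduces to $t=2$, where it is (1) for the multiplication map $N_1\rtimes N_2\to G$.
\end{proof}

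The next fact is classical.

\begin{lemma}\label{transfer}
If $P$ is a Sylow subgroup of a finite perfect group $G$, then $P\cap Z(G)\leq P'$.
\end{lemma}

\begin{proof}
The transfer $G\to P/P'$ is trivial because $G=G'$. It sends $z\in P\cap Z(G)$ to $z^{|G:P|}P'$, so $z\in P'$.
\end{proof}

The classification enters only through the following statement: \emph{if $S$ is a finite nonabelian simple $q'$-group, then every $q$-subgroup of $\operatorname{Aut}(S)$ is cyclic} \cite[Theorem 7.1.2]{GLS}. We use it to find a perfect centralizer, much as is done in \cite[Lemma 4.2]{AS} and in \cite{NR}.

\begin{lemma}\label{simple}
Let the finite $q'$-group $G$ be a direct product of nonabelian simple groups, and let an elementary abelian $q$-group $B\neq1$ act on $G$, transitively on the factors. Then $C_G(E)$ is perfect for some subgroup $E$ of index $q$ in $B$.
\end{lemma}

\begin{proof}
Let $S$ be a simple factor. As $N_B(S)/C_B(S)$ is cyclic, we can choose $E$ of index $q$ in $B$ with $E\cap N_B(S)\leq C_B(S)$. Since $B$ is abelian and transitive, $N_B(S)$ and $C_B(S)$ do not depend on $S$. Thus an element of $E$ that normalizes a factor centralizes it, and $C_G(E)$ is a direct product of diagonal copies of $S$, one for each $E$-orbit of factors.
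\end{proof}

\section{Fixed points in commutator subgroups}

In this section $B$ is an elementary abelian $q$-group acting on a finite $q'$-group $G$. For $H\leq G$ and $E\leq B$ we abbreviate $H\cap C_G(E)$ to $H_E$. As $B$ is abelian, $H_E$ is $B$-invariant whenever $H$ is.

\begin{theorem}\label{formula}
Let $B\neq1$, and let $M$ and $N$ be $B$-invariant normal subgroups of $G$. Then
$$
[M,N]_B=\prod_{|B:E|=q}[M_E,N_E]_B.
$$
\end{theorem}

Denote the right side by $D(M,N)$. Its factors are normal in $G_B$, because $[M_E,N_E]$ is normal in $G_E$ and $G_B\leq G_E$. So $D(M,N)$ is a subgroup of $[M,N]_B$. It is symmetric in $M$ and $N$, and increases with each of them. We begin with the case where commutation is linear in one variable.

\begin{lemma}\label{linear}
Theorem \ref{formula} holds if $M$ centralizes $[M,N]$.
\end{lemma}

\begin{proof}
Put $K=[M,N]$, so that $K\leq Z(M)$, and let $E$ range over the subgroups of index $q$ in $B$. The subgroup $W=\prod_E[M,N_E]$ of $K$ satisfies $[W,N_E]\leq[M,N_E]\leq W$. Thus each $N_E$ normalizes $W$ and centralizes $M/W$. The $N_E$ generate $N$, so $W=K$, and Lemma \ref{coprime}(4) gives
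\begin{equation}\label{sum}
K_B=\prod_E[M,N_E]_B.
\end{equation}
For $y\in N_E$ the map $x\mapsto[x,y]$ is an $E$-equivariant homomorphism $M\to K$. By Lemma \ref{coprime}(1) its image $[M,y]$ satisfies $[M,y]_E=[M_E,y]$. The abelian group $[M,N_E]$ is the product of these images, so Lemma \ref{coprime}(4) yields $[M,N_E]_E=[M_E,N_E]$. Hence $[M,N_E]_B=[M_E,N_E]_B$, and \eqref{sum} is the required formula.
\end{proof}

The division into cases at the end of the next proof is modelled on that in \cite[Theorem 4.1]{AS}.

\begin{proof}[Proof of Theorem \ref{formula}]
Take a counterexample with $|M|+|N|$ as small as possible. We may assume that $G=MN$. Put $K=[M,N]\leq M\cap N$ and $D=D(M,N)$. We first observe:
\begin{equation}\label{star}
\begin{gathered}
\text{if $V\leq K$ is a $B$-invariant normal subgroup of $G$}\\
\text{and $V_B\leq D$, then $V=1$.}
\end{gathered}
\end{equation}
Indeed, if $V\neq1$, the theorem holds for $M/V$ and $N/V$. By Lemma \ref{coprime}(1) we have $D(M/V,N/V)=DV/V$. Therefore $K_B\leq(DV)_B=DV_B=D$, a contradiction.

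Suppose that $K\neq N$. By minimality, $[M,K]_B=D(M,K)\leq D$. Then $[M,K]=1$ by \eqref{star}, which Lemma \ref{linear} rules out. So $K=N$, and likewise $K=M$. In other words, $G=M=N$ is a nontrivial perfect group. Let $V$ be minimal among its nontrivial $B$-invariant normal subgroups.

If $V=G$, then $G$ is a direct product of nonabelian simple groups permuted transitively by $B$. With $E$ as in Lemma \ref{simple} we get $G_B=[G_E,G_E]_B\leq D$, a contradiction.

If $V\neq G$, then $[G,V]_B=D(G,V)\leq D$ by minimality, so $[G,V]=1$ by \eqref{star}. Thus $V$ is a central $p$-subgroup for some prime $p$. Let $P$ be a $B$-invariant Sylow $p$-subgroup of $G$. Then $V\leq P'$ by Lemma \ref{transfer}, and $P\neq G$ since $G$ is perfect. Minimality, applied in the group $P$, gives $V_B\leq[P,P]_B=D(P,P)\leq D$. This contradicts \eqref{star}.
\end{proof}

We now iterate the formula, counting indices in the manner of \cite[Proposition 3.2(4)]{AS}.

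\begin{corollary}\label{words}
If $w$ is a multilinear commutator word of weight $n$, then
$$
w(G)_B=\prod_{|B:F|\leq q^{n-1}}w(G_F)_B,
$$
where $F$ runs over subgroups of $B$. Each factor is normal in $G_B$.
\end{corollary}

\begin{proof}
Since $G_B\leq G_F$, each factor is normal in $G_B$, and it lies in $w(G)_B$. For the other inclusion we use induction on $n$. If $n=1$ or $B=1$, the factor with $F=B$ is all of $w(G)_B$.

Otherwise write $w=[u,v]$, where $u$ and $v$ have weights $i$ and $j$, and put $M=u(G)$, $N=v(G)$. By Theorem \ref{formula} it is enough to show that $[M_E,N_E]_B$ lies in the right side when $|B:E|=q$. The induction hypothesis for the action of $E$ says that
$$
M_E=\prod_{|E:F_1|\leq q^{i-1}}u(G_{F_1})_E,\qquad
N_E=\prod_{|E:F_2|\leq q^{j-1}}v(G_{F_2})_E.
$$
All these factors are $B$-invariant and normal in $G_E$. Hence so are the subgroups $T=[u(G_{F_1})_E,\,v(G_{F_2})_E]$, and their product is $[M_E,N_E]$. By Lemma \ref{coprime}(4), $[M_E,N_E]_B$ is the product of the $T_B$. Finally, $T\leq w(G_F)$ for $F=F_1\cap F_2$, and $|B:F|\leq q\cdot q^{i-1}\cdot q^{j-1}=q^{n-1}$.
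\end{proof}

\section{The Lie-theoretic step}

Theorem \ref{KS} will be used in the following form.

\begin{proposition}\label{maximal}
Suppose that an elementary abelian group $A$ of order $q^r$, $r\geq2$, acts on a finite $q'$-group $H$. If $C_H(B)$ has exponent dividing $e$ for every subgroup $B$ of index $q$ in $A$, then the exponent of $H$ is $\{e,q,r\}$-bounded.
\end{proposition}

\begin{proof}[Deduction from Theorem \ref{KS}]
For $r=2$ the two statements coincide. If $r\geq3$ and $a\in A^\#$, the action of $A/\langle a\rangle$ on $C_H(a)$ inherits the hypothesis, so $C_H(a)$ has bounded exponent by induction on $r$. Now apply Theorem \ref{KS} to any subgroup of order $q^2$ in $A$.
\end{proof}

A reader content to quote \cite{KS} can go on to Section 5. The rest of this section proves the proposition without Theorem \ref{KS}, from two general results. The first is Zelmanov's solution of the restricted Burnside problem for $p$-groups \cite{Z1,Z2}.

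\begin{theorem}\label{RBP}
A finite $d$-generator $p$-group of exponent dividing $e$ has $\{d,e\}$-bounded order.
\end{theorem}

The second combines Zelmanov's nilpotency theorem for Lie algebras with a polynomial identity \cite{Z3} and the theorem of Bahturin and Zaicev \cite{BZ}, both in their usual quantitative forms (see \cite{Sh}). The generators themselves count among the commutators in them.

\begin{theorem}\label{Lie}
Let a finite abelian group $A$ act on a Lie algebra $K$ over a finite field $k$ whose characteristic does not divide $|A|$. Suppose that $C_K(A)$ satisfies a nonzero Lie polynomial identity $f\equiv0$, and that $K$ has $d$ generators such that $(\operatorname{ad}c)^n=0$ for every commutator $c$ in them. Then $K$ is nilpotent of $\{d,n,f,|A|,|k|\}$-bounded class.
\end{theorem}

We reach Theorem \ref{Lie} by the route of \cite{KS}, but work inside the graded group algebra, where a dimension count ends the proof. The group algebra computations are of a standard kind, going back to Jennings and Lazard; see \cite[Chapters 11 and 12]{DDMS} and, for a recent similar use, \cite[Section 2.3]{PY}. The identity in Step 2 is the classical linearized Engel identity (see \cite{Hi}).

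\begin{proof}[Direct proof of Proposition \ref{maximal}]
By Lemma \ref{coprime}(2),(3), every prime divisor $p$ of $|H|$ divides $e$, and it suffices to bound the order of an element $x\neq1$ of an $A$-invariant Sylow $p$-subgroup. Passing to $\langle x^A\rangle$, we may assume that $H$ is a $p$-group with at most $q^r$ generators and that $e>1$ is a power of $p$. We shall bound $|H|$.

The augmentation ideal $I$ of $\F_pH$ is nilpotent, so the graded algebra $R=\bigoplus_{i\geq0}I^i/I^{i+1}$ has dimension $|H|$. For $i\geq1$ the map $g\mapsto(g-1)+I^{i+1}$ is an $A$-equivariant homomorphism of the group $H_i=H\cap(1+I^i)$ onto a subspace $L_i$ of $I^i/I^{i+1}$. The identity
$$
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)
$$
shows that $L=\bigoplus_i L_i$ is a graded Lie subalgebra of $R$. The space $L_1=I/I^2$ has dimension at most $q^r$ and generates $R$ as an associative algebra with $1$. Let $k=\F_p(\omega)$, where $\omega$ is a primitive $q$th root of unity, and let a bar denote extension of scalars to $k$. By Lemma \ref{coprime}(1), for each $B\leq A$ the space $C_{L_i}(B)$ is the image of $C_{H_i}(B)$; also $C_{\overline{L}_i}(B)=C_{L_i}(B)\otimes k$.

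\smallskip
\emph{Step 1. There is an $\{e,q\}$-bounded number $s$ such that $v^s=0$ in $\overline R$ for every $i$ and every common eigenvector $v\in\overline L_i$ of $A$.}

Such a $v$ is fixed by some subgroup $B$ of index $q$ in $A$. It is therefore the class of an element $y=\sum_{j=1}^{q}\omega^j(x_j-1)$ with $x_j\in C_{H_i}(B)$. By Theorem \ref{RBP} the order of $X=\langle x_1,\dots,x_q\rangle$ is at most some $\{e,q\}$-bounded $s$. Now $y$ lies in the augmentation ideal of $kX$, which is nilpotent and of dimension less than $s$. So $y^s=0$, and hence $v^s=0$.

\smallskip
\emph{Step 2. $C_{\overline L}(A)$ satisfies a nonzero Lie identity depending only on $e$.}

Let $l_1,\dots,l_e$ be homogeneous elements of $C_L(A)$, the images of elements $1+y_1,\dots,1+y_e$ of $C_H(A)$. For $g\in C_H(A)$ we have $(g-1)^e=g^e-1=0$. Therefore
$$
\sum_{J\subseteq\{1,\dots,e\}}(-1)^{e-|J|}\Bigl(\prod_{j\in J}(1+y_j)-1\Bigr)^e=0,
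$$
the products being taken in increasing order of $j$. On expanding, the monomials that omit some $y_j$ cancel. The remaining monomials of least length give $f(l_1,\dots,l_e)=0$ in $R$, where
$$
f=\sum_{\sigma\in S_e}z_{\sigma(1)}\cdots z_{\sigma(e)}
=\sum_{\tau\in S_{e-1}}[z_e,z_{\tau(1)},\dots,z_{\tau(e-1)}].
$$
The second equality is the linearization of the formula $[z,y,\dots,y]=\sum_{i=0}^{e-1}y^izy^{e-1-i}$, with $e-1$ entries $y$ on the left, which is valid in characteristic $p$. Thus $f$ is a nonzero Lie polynomial. Being multilinear, it vanishes on all of $C_{\overline L}(A)$.

\smallskip
\emph{Step 3. The dimension count.}

Choose a basis of $\overline L_1$ consisting of common eigenvectors of $A$, and let $K$ be the Lie subalgebra it generates. A nonzero commutator $c$ in these generators is a homogeneous common eigenvector. By Step 1, $c^s=0$, whence $(\operatorname{ad}c)^{2s}=0$. By Step 2 and Theorem \ref{Lie}, $K$ is nilpotent of $\{e,q,r\}$-bounded class. So it has a basis of commutators $c_1,\dots,c_t$ with $t$ bounded in the same terms. Since $K$ generates the associative algebra $\overline R$, the ordered monomials $c_1^{a_1}\cdots c_t^{a_t}$ span $\overline R$; this is the easy half of the Poincar\'e--Birkhoff--Witt theorem. Such a monomial is zero unless all $a_j<s$. Hence $|H|=\dim_k\overline R\leq s^t$.
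\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\leq r-1$ be the weight of $w$, and let $B$ be a subgroup of index $q$ in $A$. Since $|B|\geq q^n$, every subgroup $F$ of index at most $q^{n-1}$ in $B$ contains some $b\neq1$, and then $w(C_G(F))\leq w(C_G(b))\leq w(G)$. Corollary \ref{words} therefore gives \eqref{key}.

Each of the $q^{r-1}-1$ factors in \eqref{key} is normal in $C_G(B)$ and has exponent dividing $m$. Consequently the exponent of $C_{w(G)}(B)$ divides $e=m^{q^{r-1}-1}$. This holds for every such $B$, so Proposition \ref{maximal}, applied to $H=w(G)$, shows that the exponent of $w(G)$ is $\{m,q,r\}$-bounded.
\end{proof}

\end{document}
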